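\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\pO}{\partial\Omega}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Uniform Boundary Estimates\\ for the Semiclassical Magnetic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Z.~Shen proved nontangential maximal function estimates, uniform in small $h$, for the $L^2$ Neumann and
Dirichlet problems for $(hD+\A)^2u=0$ in a bounded Lipschitz domain, when the magnetic field is of finite type.
We give a short proof of both results. One energy identity, with a weight built from a weaker magnetic field,
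gives the estimates in the domain. A change of gauge at the critical scale then reduces the boundary estimates
to the Jerison--Kenig theorem for harmonic functions. The argument applies directly to weak solutions,
in every dimension $d\ge2$.

\medskip
\noindent{\it MR (2020) Subject Classification}: 35J25, 35J10, 81Q20.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with outward unit normal $n$, and let
$\A\in C^\infty(\overline\Omega;\R^d)$. With $D=-i\nabla$ and a small parameter $h>0$, we study the Neumann problem
\begin{equation}\label{NP}
(hD+\A)^2u=0\ \text{ in }\Omega,\qquad n\cdot(hD+\A)u=g\ \text{ on }\pO,
\end{equation}
and the Dirichlet problem
\begin{equation}\label{DP}
(hD+\A)^2u=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\pO.
\end{equation}
The magnetic field $\B=\nabla\times\A$ has entries $B_{jk}=\partial_jA_k-\partial_kA_j$. It is of \emph{finite type} on
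$\overline\Omega$ if, for some integer $\kappa\ge0$ and some $c_0>0$,
\begin{equation}\label{type}
\sum_{|\alpha|\le\kappa}|\partial^\alpha\B(x)|\ge c_0\qquad\text{for all }x\in\overline\Omega.
\end{equation}
Its critical length scale is given by
\begin{equation}\label{m}
\frac1{m(x,\B)}=\sup\Big\{s>0:\ s^2\sup_{\Ba(x,s)}|\B|\le1\Big\},
\end{equation}
where $\Ba(x,s)$ is the open ball with center $x$ and radius $s$.
Put $\delta(y)=\operatorname{dist}(y,\pO)$, fix an aperture $M_0>1$, and define
\begin{equation}\label{nt}
(v)^*(x)=\sup\big\{|v(y)|:\ y\in\Omega,\ |y-x|<M_0\,\delta(y)\big\},\qquad x\in\pO.
\end{equation}
The quantity to be estimated is
$$
v_h(x)=|(hD+\A)u(x)|+h\,m(x,h^{-1}\B)\,|u(x)|.
$$
The next two theorems are due to Shen \cite[Theorems 1.1 and 1.2]{Shen-BVP}. Our purpose is to give a simpler proof of them.

\begin{thm}\label{main-1}
Assume \eqref{type}. There are $h_0,C>0$, depending only on $\Omega$, $M_0$, $\kappa$, $c_0$ and
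$\|\B\|_{C^{\kappa+1}(\overline\Omega)}$, with the following property.
If $0<h<h_0$, $g\in L^2(\pO;\C)$, and $u\in H^1(\Omega;\C)$ solves \eqref{NP}, then
\begin{equation}\label{main-e1}
\int_{\pO}|(v_h)^*|^2+\int_\Omega m(x,h^{-1}\B)\,v_h^2\le C\int_{\pO}|g|^2.
\end{equation}
\end{thm}

For the Dirichlet problem, the data are measured with the tangential operators $T^h=(T^h_{jk})$, where
$T^h_{jk}=n_j(hD_k+A_k)-n_k(hD_j+A_j)$.

\begin{thm}\label{main-2}
Assume \eqref{type}, and let $h_0$ and $C$ have the same dependence as in Theorem \ref{main-1}.
If $0<h<h_0$, $f\in H^1(\pO;\C)$, and $u\in H^1(\Omega;\C)$ solves \eqref{DP}, then
\begin{equation}\label{main-e2}
\int_{\pO}|(v_h)^*|^2+\int_\Omega m(x,h^{-1}\B)\,v_h^2
\le C\int_{\pO}\Big\{|T^hf|^2+h^2m(x,h^{-1}\B)^2|f|^2\Big\}.
\end{equation}
\end{thm}

We add three remarks on the statements and their background.

\begin{remark}
The function \eqref{m} goes back to \cite{Shen-1994,Shen-1995}. Its definition involves points outside $\Omega$.
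As in \cite{Shen-BVP}, we therefore fix an extension of $\B$ to $\R^d$ with
$\|\B\|_{C^{\kappa+1}(\R^d)}\le C\|\B\|_{C^{\kappa+1}(\overline\Omega)}$. The extension need not be a curl.
By \eqref{m-size} below, any two such extensions give comparable functions on $\overline\Omega$ for small $h$.
\end{remark}

\begin{remark}
The proof in \cite{Shen-BVP}, the only earlier one we know, constructs the Green and Neumann functions of the magnetic
Laplacian and proves pointwise decay for them. It combines this decay with magnetic Rellich identities and duality in smooth
domains. It then passes to Lipschitz domains by approximation, and to $d=2$ by descent. None of these steps is needed here.
\end{remark}

\begin{remark}
Apart from textbook facts, we quote only the theorem of Jerison and Kenig for harmonic functions (Theorem \ref{JK}),
which is also used in \cite[Section 9]{Shen-BVP}. It involves neither $\A$ nor $h$, and we apply it only in the fixed domain $\Omega$.
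Every estimate involving the magnetic field is proved below. This includes the lower bound \eqref{i-low}, which
\cite{Shen-BVP} quotes from \cite{Shen-low}.
\end{remark}

Here is the plan of the proof. Put $\beta=h^{-1}$, $L=D+\beta\A$, $m=m(\cdot,\beta\B)$ and $v=|Lu|+m|u|$.
The starting point is Shen's inequality
\begin{equation}\label{i-low}
\int_\Omega m^2|\psi|^2\le C\int_\Omega|L\psi|^2,\qquad\psi\in H^1(\Omega;\C).
\end{equation}
In Section \ref{sec-m} we derive it from a localized form of the classical commutator inequality (see \cite{FH})
and the Fefferman--Phong argument \cite{Fefferman}. The latter is also used in \cite{Shen-low}.

Next, we would like to test the equation with $mu$. This fails, because $|\nabla\log m|\le m$ contains no small
constant, so the error cannot be absorbed by \eqref{i-low}. The key observation is that
$\mu=m(\cdot,\e\beta\B)$, the same function for a weaker field, satisfies
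$$
c\,\e^{1/2}m\le\mu\le m\qquad\text{and}\qquad|\nabla\log\mu|\le C\e^{\frac1{\kappa+2}}m.
$$
For a small fixed $\e$, a single integration by parts then gives (Section \ref{sec-E})
\begin{equation}\label{i-E}
E:=\int_\Omega(1+\delta m)^{2d-2}\,m\,v^2\le C\int_{\pO}m\,|u|\,|n\cdot Lu|.
\end{equation}
This is an estimate of Agmon type \cite{Agmon}. Exponential estimates of this kind, in the metric $m\,|dx|$, appear in
\cite{Shen-1996,MP} and, for magnetic Steklov eigenfunctions, in \cite{Shen-Steklov}.
The choice of $\mu$ is what allows us to use a power of $m$ as the weight.

Finally, on a ball of radius about $1/m$, the Poincar\'e gauge makes $(D+\beta\A)^2$ a lower order perturbation of $-\Delta$,
with scale-invariant bounds. This device is standard; see for instance \cite{BenAli,Shen-low}.
In Section \ref{sec-N} we apply the Jerison--Kenig theorem to each localized piece of $u$, and the errors add up to at most $CE$.
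Together with \eqref{i-E}, this yields both theorems in Section \ref{sec-F}.

\section{Preliminaries}\label{sec-P}

Constants $C,c>0$ may depend on the quantities listed in Theorem \ref{main-1}, but never on $\beta$.
We write $\|\cdot\|$ for the norm of $L^2(\pO)$, and we keep the notation $L=D+\beta\A$.
We extend $\A$ smoothly to $\R^d$; no bound on this extension is used.
Recall the diamagnetic inequality $\big|\nabla|\psi|\big|\le|L\psi|$.

Suppose $u\in H^1(\Omega;\C)$ and $(D+\beta\A)^2u=0$. Then $u\in C^\infty(\Omega)$. The field $Lu$ and its divergence
lie in $L^2(\Omega)$, so $Lu$ has a normal trace $n\cdot Lu\in H^{-1/2}(\pO)$. All normal derivatives are understood in this sense.
Normal traces commute with multiplication by smooth functions. If $n\cdot Lu\in L^2(\pO)$, then Green's formula reads
\begin{equation}\label{green}
\int_\Omega Lu\cdot\overline{L\psi}=i\int_{\pO}(n\cdot Lu)\,\overline\psi,\qquad\psi\in H^1(\Omega;\C).
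\end{equation}

Let $(\cdot)^{**}$ denote the maximal function \eqref{nt} with $2M_0$ in place of $M_0$.
The following theorem is due to Jerison and Kenig \cite{JK-D,JK-N}. See also \cite{Verchota,Kenig}, and \cite{Mitrea} for domains of
arbitrary topology.

\begin{thm}\label{JK}
Let $H\in H^1(\Omega;\C)$ be harmonic.
\begin{enumerate}
\item If $\partial_nH\in L^2(\pO)$, then $\|(\nabla H)^{**}\|\le C\|\partial_nH\|$.
\item If $H|_{\pO}\in H^1(\pO)$, then $\partial_nH\in L^2(\pO)$ and
$\|(\nabla H)^{**}\|+\|\partial_nH\|\le C\|H\|_{H^1(\pO)}$.
\end{enumerate}
Here $C$ depends only on $\Omega$ and $M_0$.
\end{thm}

We also need two elementary facts about the Riesz potential
$$
IG(x)=\int_{\R^d}\frac{|G(\xi)|}{|x-\xi|^{d-1}}\,d\xi .
$$

\begin{lemma}\label{cone}
There are $K\ge3$ and $r_0\in(0,1]$, depending only on $\Omega$, such that the following holds for $z\in\overline\Omega$ and $0<r\le r_0$.
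There is a ball $\Ba^*=\Ba(z^*,r)$ such that every segment from $\Omega\cap\Ba(z,r)$ to $\Ba^*$ lies in $\Omega\cap\Ba(z,Kr)$.
Moreover, if $\Ba'\subset\Ba^*$ is a ball of radius at least $\lambda r$ and $\psi\in C^1(\Omega;\C)$, then
\begin{equation}\label{pot}
|\psi|\le\fint_{\Ba'}|\psi|+C_\lambda\,I\big(|L\psi|\chi_{\Omega\cap\Ba(z,Kr)}\big)\qquad\text{in }\Omega\cap\Ba(z,r).
\end{equation}
\end{lemma}

\begin{proof}
If $\delta(z)\ge r$, take $z^*=z$. Otherwise, $\Omega$ is given near $z$ by $x_d>\phi(x')$ in suitable coordinates, with
$\|\nabla\phi\|_\infty\le M$. Take $z^*=z+(2M+2)re_d$ and $K=2M+3$. For $y\in\Omega\cap\Ba(z,r)$ and $\zeta\in\Ba^*$ we have
$\zeta_d-y_d>2Mr\ge M|\zeta'-y'|$, so $x_d-\phi(x')$ increases along the segment from $y$ to $\zeta$. This proves the first claim.

By the diamagnetic inequality, $|\psi(y)|\le|\psi(\zeta)|+\int_{[y,\zeta]}|L\psi|$.
Averaging over $\zeta\in\Ba'$ in polar coordinates centered at $y$ gives \eqref{pot}.
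\end{proof}

\begin{lemma}\label{riesz}
If $G\in L^2(\R^d)$ vanishes outside a ball $\Ba$ of radius $r$, then $\|IG\|^2\le Cr\int|G|^2$.
\end{lemma}

\begin{proof}
For every $\xi\in\Ba$ we have $\int_{\Ba}|x-\zeta|^{\frac12-d}\,d\zeta\le Cr^d(r+|x-\xi|)^{\frac12-d}$. By the Cauchy--Schwarz inequality,
$$
IG(x)^2\le C\int_{\Ba}|G(\xi)|^2\;r^d(r+|x-\xi|)^{\frac12-d}\,|x-\xi|^{\frac32-d}\,d\xi .
$$
Integrate over $x\in\pO$. The set $\{x\in\pO:\ s\le|x-\xi|<2s\}$ has surface measure at most $Cs^{d-1}$, so it contributes at most
$C\min\{(rs)^{1/2},\,r^ds^{1-d}\}$ to the integral of the kernel. The sum over $s\in2^{\mathbb Z}r$ is at most $Cr$.
\end{proof}

\section{The critical scale and the lower bound}\label{sec-m}

If $s>|x-y|$ belongs to the set in \eqref{m} for the point $x$, then $s-|x-y|$ belongs to it for $y$.
The same is true with $\beta\B$ in place of $\B$. Hence, for every $\beta>0$, the positive function $1/m(\cdot,\beta\B)$ is
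$1$-Lipschitz, and
\begin{equation}\label{lip}
|\nabla m(x,\beta\B)|\le m(x,\beta\B)^2\qquad\text{a.e.}
\end{equation}
The finite type condition enters the proof only through the next lemma.

\begin{lemma}\label{taylor}
There is $\beta_0\ge1$ such that, for $\beta\ge\beta_0$ and $z\in\overline\Omega$, the radius $\rho=1/m(z,\beta\B)$ is at most $r_0$, and
\begin{equation}\label{B-size}
c\rho^{-2}\le\sup_{\Ba'}|\beta\B|\le\sup_{\Ba(z,\rho)}\big(|\beta\B|+\rho|\beta\nabla\B|\big)\le C\rho^{-2}
\end{equation}
for every ball $\Ba'\subset\Ba(z,\rho)$ of radius $\rho/(2K)$. Furthermore,
\begin{equation}\label{m-size}
m(z,\beta\B)\approx\sum_{|\alpha|\le\kappa}|\beta\,\partial^\alpha\B(z)|^{\frac1{|\alpha|+2}}.
\end{equation}
\end{lemma}

\begin{proof}
For $0<s\le1$ let $p(s)=\sum_{|\alpha|\le\kappa}|\partial^\alpha\B(z)|s^{|\alpha|}$, so that $p(s)\ge c_0s^\kappa$ by \eqref{type}.
Let $\Ba'\subset\Ba(z,s)$ be a ball of radius $s/(2K)$. We claim that
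\begin{equation}\label{p}
c\,p(s)\le\sup_{\Ba'}|\B|\le\sup_{\Ba(z,s)}\big(|\B|+s|\nabla\B|\big)\le C\,p(s)
\end{equation}
for $s\le r_1$, where $r_1\in(0,r_0]$ is a small constant. For the Taylor polynomial of $\B$ of degree $\kappa$ at $z$, this follows by
scaling from the equivalence of norms on polynomials of degree at most $\kappa$. Replacing the polynomial by $\B$ changes each supremum
by at most $Cs^{\kappa+1}\le Cs\,p(s)$, which proves the claim.

By \eqref{p}, $\beta r_1^2\sup_{\Ba(z,r_1)}|\B|\ge c\beta r_1^{\kappa+2}>1$ if $\beta\ge\beta_0$ and $\beta_0$ is large. So $\rho\le r_1$.
By continuity, $\beta\rho^2\sup_{\Ba(z,\rho)}|\B|=1$, and \eqref{p} gives $\beta\rho^2p(\rho)\approx1$ and \eqref{B-size}.
Thus each number $|\beta\,\partial^\alpha\B(z)|\rho^{|\alpha|+2}$, $|\alpha|\le\kappa$, is at most $C$, and one of them is at least $c$.
This is \eqref{m-size}.
\end{proof}

From now on $\beta\ge\beta_0$ and $m=m(\cdot,\beta\B)$. In particular $m\ge1$ on $\overline\Omega$. For $z\in\overline\Omega$ put
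$$
r_z=\frac1{2Km(z)},\qquad\Omega_z(t)=\Omega\cap\Ba(z,tr_z),\qquad\Sigma_z(t)=\pO\cap\Ba(z,tr_z).
$$
Since $1/m$ and $\delta$ are $1$-Lipschitz,
\begin{equation}\label{slow}
m\approx r_z^{-1}\quad\text{and}\quad1+\delta m\approx1+\delta(z)m(z)\qquad\text{on }\Ba(z,Kr_z).
\end{equation}
By Vitali's lemma there is a finite set $Z\subset\overline\Omega$ such that the balls $\Ba(z,r_z/20)$, $z\in Z$, are disjoint and the balls
$\Ba(z,r_z/4)$, $z\in Z$, cover $\overline\Omega$. By \eqref{slow} and a comparison of volumes,
\begin{equation}\label{overlap}
\sum_{z\in Z}\chi_{\Ba(z,Kr_z)}\le C.
\end{equation}

\begin{thm}\label{low}
For $\beta\ge\beta_0$, the inequality \eqref{i-low} holds for all $\psi\in H^1(\Omega;\C)$.
\end{thm}

\begin{proof}
By density we may assume $\psi\in C^\infty(\overline\Omega;\C)$. Let $J=\Re(\overline\psi L\psi)$.
From $\partial_j(\overline\psi\,\phi)=i(\overline\psi\,L_j\phi-\overline{L_j\psi}\,\phi)$ and $[L_j,L_k]=-i\beta B_{jk}$ we obtain
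\begin{equation}\label{curl}
\beta B_{jk}|\psi|^2=\partial_jJ_k-\partial_kJ_j-2\,\Im\big(\overline{L_j\psi}\,L_k\psi\big).
\end{equation}
Fix $z\in Z$, write $r=r_z$, and let $\Ba^*$ be given by Lemma \ref{cone}. By \eqref{B-size}, some entry of $\beta\B$ has modulus at least
$cr^{-2}$ at a point of $\Ba^*$, while $|\beta\nabla\B|\le Cr^{-3}$ in $\Ba^*$. Since $B_{jk}=-B_{kj}$ in $\Omega$, there are indices $j,k$ and a ball
$\Ba'$ of radius at least $cr$ such that $2\Ba'\subset\Ba^*$ and $\beta B_{jk}\ge cr^{-2}$ on $2\Ba'$.

Multiply \eqref{curl} by a nonnegative cutoff that equals $1$ on $\Ba'$ and is supported in $2\Ba'$, and integrate by parts.
As $|J|\le|\psi||L\psi|$, this gives
$$
r^{-2}\int_{\Ba'}|\psi|^2\le C\int_{\Ba^*}\big\{|L\psi|^2+r^{-1}|\psi||L\psi|\big\}.
$$
On the other hand, \eqref{pot} and Young's convolution inequality give
$$
r^{-2}\int_{\Omega_z(1)}|\psi|^2\le Cr^{-2}\int_{\Ba'}|\psi|^2+C\int_{\Omega_z(K)}|L\psi|^2 .
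$$
Combine the two estimates and sum over $z\in Z$, using \eqref{slow} and \eqref{overlap}. The result is
$\int_\Omega m^2|\psi|^2\le C\int_\Omega\{|L\psi|^2+m|\psi||L\psi|\}$, and \eqref{i-low} follows by the Cauchy inequality.
\end{proof}

\section{A weighted energy estimate}\label{sec-E}

In the rest of the paper, $u\in H^1(\Omega;\C)$ solves $(D+\beta\A)^2u=0$ in $\Omega$, and
$$
v=|Lu|+m|u|,\qquad E=\int_\Omega(1+\delta m)^{2d-2}\,m\,v^2 .
$$
For each $\beta$ the function $m$ is bounded, so $E<\infty$.
We apply the trace inequality $W^{1,1}(\Omega)\to L^1(\pO)$ to $m^2|u|^2$.
By \eqref{lip}, the diamagnetic inequality and $m\ge1$, this gives
\begin{equation}\label{trace}
\|mu\|^2\le C\int_\Omega\big\{m^3|u|^2+m^2|u||Lu|\big\}\le CE.
\end{equation}

\begin{thm}\label{energy}
There is a constant $\beta_1\ge\beta_0$ such that, if $\beta\ge\beta_1$ and $n\cdot Lu\in L^2(\pO)$, then
\begin{equation}\label{E}
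E\le C\,\|mu\|\,\|n\cdot Lu\|.
\end{equation}
\end{thm}

\begin{proof}
Let $0<\e<1$, suppose $\e\beta\ge\beta_0$, and put $\mu=m(\cdot,\e\beta\B)$. Then $\mu\le m$ by \eqref{m}.
Using \eqref{m-size} for $\beta$ and for $\e\beta$, we find
\begin{equation}\label{mu}
c\,\e^{1/2}m\le\mu\le C\e^{\frac1{\kappa+2}}m\qquad\text{on }\overline\Omega,
\end{equation}
with $c,C$ independent of $\e$. Consider the Lipschitz weight
$$
\omega=\mu^{1/2}(1+\delta\mu)^{d-1}.
$$
By \eqref{lip}, $|\nabla\mu|\le\mu^2$, and so $|\nabla(1+\delta\mu)|\le\mu(1+\delta\mu)$. Therefore
\begin{equation}\label{omega}
|\nabla\omega|\le d\,\mu\,\omega\le C\e^{\frac1{\kappa+2}}m\,\omega .
\end{equation}
Take $\psi=\omega^2u$ in \eqref{green}, and note that
$$
\Re\big(Lu\cdot\overline{L(\omega^2u)}\big)=|L(\omega u)|^2-|\nabla\omega|^2|u|^2.
$$
On $\pO$ we have $\omega^2=\mu\le m$. Hence
\begin{align*}
\int_\Omega|L(\omega u)|^2&\le\int_\Omega|\nabla\omega|^2|u|^2+\int_{\pO}m\,|u|\,|n\cdot Lu|\\
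&\le C_1\e^{\frac2{\kappa+2}}\int_\Omega|L(\omega u)|^2+\|mu\|\,\|n\cdot Lu\|.
\end{align*}
In the second line we used \eqref{omega} and Theorem \ref{low} for $\omega u$. The constant $C_1$ does not depend on $\e$.
Fix $\e$ with $C_1\e^{2/(\kappa+2)}\le1/2$, and set $\beta_1=\beta_0/\e$.

By \eqref{omega}, $\omega v\le|L(\omega u)|+Cm|\omega u|$. Thus \eqref{mu} and Theorem \ref{low} give
$$
E\le C\int_\Omega\omega^2v^2\le C\int_\Omega|L(\omega u)|^2\le C\,\|mu\|\,\|n\cdot Lu\|.\qedhere
$$
\end{proof}

\section{Nontangential maximal function estimates}\label{sec-N}

Let $T_{jk}=n_jL_k-n_kL_j$ and $T=(T_{jk})$. We treat the two boundary conditions together, assuming one of the following:
\begin{itemize}
\item[(N)] $n\cdot Lu\in L^2(\pO)$, in which case we put $\Phi=|n\cdot Lu|$;
\item[(D)] $u|_{\pO}\in H^1(\pO)$, in which case we put $\Phi=|Tu|$.
\end{itemize}
In the next two lemmas we fix $z\in Z$ and write
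$$
r=r_z,\qquad U=I\big(m\,v\,\chi_{\Omega_z(K)}\big).
$$
By Lemma \ref{riesz} and \eqref{slow},
\begin{equation}\label{U}
\|U\|^2\le C\int_{\Omega_z(K)}m\,v^2 .
\end{equation}

\begin{lemma}\label{local}
There is a harmonic function $H$ in $\Omega$ such that
\begin{equation}\label{major}
v\le|\nabla H|+CU\qquad\text{in }\Omega_z(1/2).
\end{equation}
Moreover, $n\cdot Lu$ is an $L^2$ function on $\Sigma_z(1/2)$, and
\begin{equation}\label{H}
\|(\nabla H)^{**}\|^2+\int_{\Sigma_z(1/2)}|n\cdot Lu|^2\le C\int_{\Sigma_z(1)}\big\{\Phi^2+m^2|u|^2\big\}+C\|U\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Ba^*=\Ba(z^*,r)$ be given by Lemma \ref{cone}. With $x_t=z^*+t(x-z^*)$, define
$$
\theta(x)=\beta\int_0^1\A(x_t)\cdot(x-z^*)\,dt,\qquad a=\beta\A-\nabla\theta .
$$
For $x\in\Omega_z(1)$ the points $x_t$ stay in $\Omega_z(K)$, and
$$
a_k(x)=\beta\sum_j(x_j-z_j^*)\int_0^1t\,B_{jk}(x_t)\,dt.
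$$
So $|a|+r|\nabla a|\le C/r$ in $\Omega_z(1)$, by \eqref{B-size}.
Choose a real $\varphi\in C_0^\infty(\Ba(z,r))$ with $\varphi=1$ on $\Ba(z,r/2)$ and $|\varphi|+r|\nabla\varphi|+r^2|\nabla^2\varphi|\le C$. Put
$$
w=\varphi e^{i\theta}u,\qquad b=D\varphi-\varphi a.
$$
Then $|b|+r|\nabla b|\le C/r$ in $\overline\Omega$. Since $D(e^{i\theta}\psi)=e^{i\theta}(L-a)\psi$ and $L\cdot Lu=0$,
\begin{align}
Dw&=e^{i\theta}(\varphi\,Lu+bu),\label{Dw}\\
F:=-\Delta w&=e^{i\theta}\big\{2b\cdot Lu+(D\cdot b-a\cdot b)u\big\}.\notag
\end{align}
In particular, $|F|\le Cm\,v\,\chi_{\Omega_z(1)}$. On $\pO$, the product rule gives
\begin{equation}\label{bdry}
\begin{aligned}
n\cdot Dw&=e^{i\theta}\big\{\varphi\,n\cdot Lu+(n\cdot b)u\big\}&&\text{in both cases},\\
(n_jD_k-n_kD_j)w&=e^{i\theta}\big\{\varphi\,T_{jk}u+(n_jb_k-n_kb_j)u\big\}&&\text{in case (D)}.
\end{aligned}
\end{equation}

Extend $F$ by zero, and let $W=\Gamma*F\in H^2(\Omega)$, where $\Gamma$ is the fundamental solution of $-\Delta$.
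For every $d\ge2$ we have $|\Gamma(x)|+|\nabla\Gamma(x)|\le C|x|^{1-d}$ when $|x|\le\operatorname{diam}\Omega$. Hence
\begin{equation}\label{W}
|W|+|\nabla W|\le CU
\end{equation}
in $\Omega$, where $F$ is locally bounded. The traces of $W$ and $\nabla W$ satisfy \eqref{W} a.e.\ on $\pO$.
Indeed, this is clear for the potentials of the truncations $F\chi_{\{|F|\le k\}}$, which are $C^1$ and converge to $W$ in $H^2(\Omega)$.

The function $H=w-W\in H^1(\Omega)$ is harmonic. By \eqref{bdry}, \eqref{W} and $m\ge1$, the right side of \eqref{H} bounds
$\|\partial_nH\|^2$ in case (N), and it bounds $\|H\|_{H^1(\pO)}^2$ in case (D).
By Theorem \ref{JK}, it bounds $\|(\nabla H)^{**}\|^2+\|\partial_nH\|^2$ in both cases.
Since $\partial_nw=\partial_nH+n\cdot\nabla W$, the first line of \eqref{bdry} now shows that $\varphi\,n\cdot Lu\in L^2(\pO)$ and that \eqref{H} holds.

It remains to prove \eqref{major}. In $\Omega_z(1/2)$, \eqref{Dw} and \eqref{W} give $|Lu|\le|\nabla H|+CU+Cm|u|$.
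For $y\in\Omega_z(1)$ and $\xi\in\Ba^*$ we have $r^{-d}\le Cm(\xi)|y-\xi|^{1-d}$.
So \eqref{pot}, with $\Ba'=\Ba^*$, yields $|u|\le C\,I(v\chi_{\Omega_z(K)})$ in $\Omega_z(1)$.
By \eqref{slow}, $m|u|\le CU$ there, and \eqref{major} follows.
\end{proof}

The potential $U$ need not have a bounded maximal function for a general $L^2$ density.
Here its density is $mv$, so the singular part of $U$ can be absorbed into the left side of \eqref{major}.

\begin{lemma}\label{absorb}
If $x\in\pO$, $y\in\Omega_z(1/4)$ and $|y-x|<M_0\delta(y)$, then
\begin{equation}\label{point}
v(y)\le2(\nabla H)^{**}(x)+C\big(1+\delta(z)m(z)\big)^{d-1}U(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $t=\frac14\min\{\delta(y),r\}$ and $\tau(\zeta)=t-|\zeta-y|$. The closure of $\Ba(y,t)$ lies in $\Omega_z(1/2)$, so
$$
S=\sup_{\Ba(y,t)}\tau^{d-1}v<\infty .
$$
Fix $\zeta\in\Ba(y,t)$. Then $|\zeta-x|<(M_0+\frac14)\delta(y)\le2M_0\delta(\zeta)$, and so $|\nabla H(\zeta)|\le(\nabla H)^{**}(x)$.

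Let $0<\gamma\le1/2$, and split the integral $U(\zeta)$ at the distance $s=\gamma\tau(\zeta)$ from $\zeta$.
If $|\xi-\zeta|<s$, then $\tau(\xi)\ge\tau(\zeta)/2$, and so $m(\xi)v(\xi)\le Cr^{-1}\tau(\zeta)^{1-d}S$.
If $|\xi-\zeta|\ge s$, then
$$
|x-\xi|\le\Big(1+\frac{|x-\zeta|}{s}\Big)|\zeta-\xi|\le\frac{C\delta(y)}{s}\,|\zeta-\xi| .
$$
It follows that
$$
U(\zeta)\le C\,\frac sr\,\tau(\zeta)^{1-d}S+C\Big(\frac{\delta(y)}s\Big)^{d-1}U(x).
$$
Insert this in \eqref{major}, multiply by $\tau(\zeta)^{d-1}$, and take the supremum over $\zeta$. As $s\le\gamma r$, we obtain
$$
S\le t^{d-1}(\nabla H)^{**}(x)+C_2\gamma S+C\gamma^{1-d}\delta(y)^{d-1}U(x),
$$
with $C_2$ independent of $\gamma$. Fix $\gamma$ with $C_2\gamma\le1/2$ and absorb the middle term.
Since $v(y)\le t^{1-d}S$, and $\delta(y)/t\le C(1+\delta(z)m(z))$ by \eqref{slow}, we arrive at \eqref{point}.
\end{proof}

\begin{thm}\label{global}
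In both cases {\rm (N)} and {\rm (D)}, we have $n\cdot Lu\in L^2(\pO)$ and
\begin{equation}\label{N}
\|(v)^*\|^2+\|n\cdot Lu\|^2\le C\|\Phi\|^2+CE .
\end{equation}
\end{thm}

\begin{proof}
For each $z\in Z$, the estimates \eqref{point}, \eqref{H}, \eqref{U} and \eqref{slow} give
\begin{align*}
\big\|(v\chi_{\Omega_z(1/4)})^*\big\|^2+\int_{\Sigma_z(1/2)}|n\cdot Lu|^2
&\le C\int_{\Sigma_z(1)}\big\{\Phi^2+m^2|u|^2\big\}\\
&\qquad+C\int_{\Omega_z(K)}(1+\delta m)^{2d-2}\,m\,v^2 .
\end{align*}
The balls $\Ba(z,r_z/4)$ cover $\overline\Omega$. Hence $n\cdot Lu\in L^2(\pO)$, and
$|(v)^*|^2\le\sum_{z\in Z}|(v\chi_{\Omega_z(1/4)})^*|^2$ on $\pO$.
Summing over $z\in Z$ and using \eqref{overlap} and \eqref{trace}, we obtain \eqref{N}.
\end{proof}

\section{Proof of Theorems \ref{main-1} and \ref{main-2}}\label{sec-F}

Let $h_0=1/\beta_1$, $0<h<h_0$ and $\beta=1/h$. Then $hD+\A=hL$, $T^h=hT$ and $v_h=hv$. Also, $\int_\Omega mv^2\le E<\infty$.

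\begin{proof}[Proof of Theorem \ref{main-1}]
Here $n\cdot Lu=g/h$, so we are in case (N). By \eqref{E} and \eqref{trace}, $E\le CE^{1/2}\|n\cdot Lu\|$.
Thus $E\le C\|n\cdot Lu\|^2$, and \eqref{N} gives
$$
\|(v)^*\|^2+E\le C\|n\cdot Lu\|^2=Ch^{-2}\|g\|^2 .
$$
Multiplying by $h^2$ gives \eqref{main-e1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
We are in case (D). By Theorem \ref{global}, $n\cdot Lu\in L^2(\pO)$, so Theorem \ref{energy} applies. By \eqref{E} and \eqref{N},
$$
E\le C\|mf\|\big(\|Tf\|+E^{1/2}\big).
$$
Thus $E\le C(\|Tf\|^2+\|mf\|^2)$, and a second use of \eqref{N} gives
$$
\|(v)^*\|^2+E\le C\big(\|Tf\|^2+\|mf\|^2\big).
$$
Multiplying by $h^2$ gives \eqref{main-e2}.
\end{proof}

\end{document}
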